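\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The Tits alternative for $2$-knot groups]
{The Tits alternative for residually finite $2$-knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a residually finite 2-knot group with no noncyclic free
subgroup is torsion-free and solvable or has finite commutator subgroup,
and so belongs to one of two known lists.
More generally, if the fundamental group $\pi$ of a closed 4-manifold
with Euler characteristic 0 has no noncyclic free subgroup then the
intersection $P$ of its subgroups of finite index is perfect,
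and $\pi/P$ is virtually $\Z$, virtually a solvable Baumslag-Solitar group,
or virtually poly-$\Z$ of Hirsch length 4.
\end{abstract}

\maketitle

Krushkal has recently extended 4-dimensional TOP surgery from the class $SA$
of Freedman and Teichner \cite{FT} to all amenable groups \cite{Kr}.
Before this can yield a classification of 2-knots we need to know which
amenable groups are 2-knot groups.
Hillman has classified the knots with torsion-free solvable group \cite{Hi10},
and the knot groups with finite commutator subgroup are listed in
Chapter 15 of \cite{Hi}.
He suggested in \cite{Hi10} that these two lists may contain every
2-knot group in $SA$.

The natural setting for this question is the larger class of
{\it restrained\/} groups, those with no noncyclic free subgroup.
A restrained knot group is an ascending HNN extension of a finitely
generated base, and the difficulty is that nothing more is known about the base.
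The results in \S4 of \cite{Hi10} assume that the group is torsion-free and
elementary amenable, or that the base is $FP_3$ and virtually indicable.
There are related results for 4-manifolds with Euler characteristic 0
in Chapters 3 and 8 of \cite{Hi}, under similar hypotheses,
and for aspherical 4-manifolds with elementary amenable group in \cite{DH}.

We shall prove that {\it a residually finite $2$-knot group which is
on neither list has a noncyclic free subgroup} (Theorem \ref{knots}).
We assume neither amenability nor any finiteness property of subgroups,
and the group may have torsion.
The same conclusion holds for virtually locally indicable knot groups.
These are consequences of a theorem on the restrained fundamental groups $\pi$
of arbitrary closed 4-manifolds with Euler characteristic 0
(Theorem \ref{main}):
{\it the intersection $P$ of the subgroups of finite index in $\pi$
is perfect, and $\pi/P$ is virtually $\Z$, $BS(1,m)$ or poly-$\Z$ of
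Hirsch length $4$}.
In particular, the Tits alternative holds for all such manifolds with
residually finite group.
We have not been able to show that $P=1$ in general,
and so Hillman's question is not completely settled.
However, the finite, linear and solvable quotients of a counter-example
would all be quotients of the virtually solvable group $\pi/P$.

The proof has two parts.
In \S\S1--5 we determine the largest locally indicable quotient of $\pi$.
Poincar\'e duality over a Novikov ring gives affine actions of the base
which detect whether the HNN extension is properly ascending.
We find fixed points for these actions by making the base act on a tree,
although it is not known to be finitely presentable.
This part builds on the use of Novikov rings by Hillman and Kochloukova
\cite{HK}, on the splitting theorem of Bieri and Strebel \cite{BS},
and on the use of division rings by Jaikin-Zapirain and Linton
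in their work on coherence \cite{JLi}.

In \S\S6 and 7 we show that if $H_1(\pi;\F_p)$ were large then
a pro-$p$ completion would provide a locally indicable quotient
which the first part excludes.
The model here is the study of subgroups of 3-manifold groups with
few generators in \cite{BaS,SW}, and of pro-$p$ completions
in \cite{Lu,KZ,HK22}.
The resulting bound on homology leads to the main theorem in \S8.
The final section returns to knots.

\section{restrained groups}

We write $G'$ for the commutator subgroup of a group $G$,
and $BS(1,m)$ for the group $\langle a,t\mid t^{-1}at=a^m\rangle$,
where $m\not=0$.
A group is {\it locally indicable\/} if each of its nontrivial finitely
generated subgroups maps onto $\Z$.
This property passes to subgroups, extensions and direct products.
Subgroups and quotients of restrained groups are restrained.
Modules are left modules unless we say otherwise,
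and chains on graphs have rational coefficients.

Let $h:G\to\Z$ be an epimorphism, with kernel $N$.
A {\it base\/} for $h$ is a finitely generated subgroup $H\leq N$ such that
\[
t^{-1}Ht\leq H\quad\text{and}\quad N=\bigcup_{n\geq0}t^nHt^{-n},
\]
for some $t\in G$ with $h(t)=1$.
Thus $G$ is an ascending HNN extension of $H$.
If $G$ is restrained and of type $FP_2$ over $\Q$ then one of $h$ and $-h$
has a base, by Theorem A of \cite{BS}.
The image of a base in the quotient of $G$ by a normal subgroup
contained in $N$ is again a base.

Our first lemma is a form of the theorem of Peterson and Thom
on free subgroups \cite{PT}.

\begin{lemma}\label{division}
Let $J$ be a nontrivial restrained group and $\Omega$ a division ring
containing $\Q J$.
Then $H_i(J;\Omega)=H^i(J;\Omega)=0$ for $i\leq1$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\Q J$.
It is enough to show that the epimorphism $\Omega\otimes_{\Q J}I\to\Omega$
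is an isomorphism.
If not, there are $a,b\in J$ such that $1\otimes(a-1)$ and $1\otimes(b-1)$
are linearly independent.
Then both Fox derivatives of every relation between $a$ and $b$ vanish
in $\Q J$, and so every loop in the Cayley graph of $\langle a,b\rangle$
is zero as a 1-chain.
This graph is therefore a tree, and $\langle a,b\rangle$ is free of rank 2.
\end{proof}

Suppose that $N$ is countable and locally indicable.
The Linnell ring $D$ of $N$ is then a division ring containing $\Q N$,
by the theorem of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JLo}.
Automorphisms of $N$ extend to $D$.
If $J\leq N$ and $D_J$ is the division subring generated by $\Q J$ then
elements of $N$ in distinct cosets $Jg$ are linearly independent in the
left $D_J$-vector space $D$.
(See \S2.3 of \cite{JLi}.)

\begin{lemma}\label{support}
Let $J\leq N$ and let $W$ be a finitely generated $\Q J$-submodule of $D^k$.
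There is a finite set $F\subset N$ such that every element of
$W\cap(\Q N)^k$ is supported in $JF$.
\end{lemma}

\begin{proof}
The space $D_JW$ has finite dimension, and so $W\cap(\Q N)^k$ lies in the
$D_J$-span of finitely many of its own elements.
Let $F$ be the union of their supports.
The coordinates of an element of $W\cap(\Q N)^k$ then lie in
$\Q N\cap\sum_{f\in F}D_Jf$, which is $\Q[JF]$, by linear independence.
\end{proof}

\begin{lemma}\label{unique}
Let $J\leq N$ be finitely generated, restrained and not cyclic.
Then $H^i(J;\Q N)=0$ for $i\leq1$, and $(D/\Q N)^J=0$.
\end{lemma}

\begin{proof}
The group $J$ is torsion-free, and is neither cyclic nor a proper free
product. It has one end, by Stallings' theorem, and this gives the first
assertion.
The second follows from the exact sequence
$0=D^J\to(D/\Q N)^J\to H^1(J;\Q N)$.
\end{proof}

\section{novikov rings}

A {\it duality complex\/} of dimension $n$ over $G$ shall mean a complex $C$
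of finitely generated projective $\Q G$-modules in degrees $0,\dots,n$,
with $H_0(C)=\Q$ and $H_1(C)=0$, which is chain homotopy equivalent to
its dual $\Hom_{\Q G}(C_{n-*},\Q G)$.
(We make the dual into a complex of left modules by $g\mapsto g^{-1}$.)
If there is such a complex which is a resolution of $\Q$ then $G$ is a
{\it $PD_n^+$-group over $\Q$}.
Equivalently, $G$ is of type $FP$ over $\Q$, and $H^i(G;\Q G)$ is the
trivial module $\Q$ if $i=n$ and is 0 otherwise.

In this section $G$ is a finitely generated, restrained and locally indicable
group, $h:G\to\Z$ is an epimorphism with kernel $N$, and $h(t)=1$.
The twisted Laurent series rings
\[
\Lambda^\pm=\Q N((t^{\pm1}))\subset\Omega^\pm=D((t^{\pm1}))
\]
contain $\Q G$, and $\Omega^\pm$ are division rings.
The involution $g\mapsto g^{-1}$ interchanges $\Lambda^+$ and $\Lambda^-$.
Tensor products are over $\Q G$.

\begin{lemma}\label{novikov}
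Suppose that $h$ has a base, and let $C$ be a duality complex of dimension
$n$ over $G$. Then
\begin{enumerate}
\item $H_i(\Lambda^+\otimes C)=0$ for $i\leq1$;
\item if $n\leq3$ then $\Lambda^+\otimes C$ and $\Lambda^-\otimes C$ are acyclic;
\item if $n=4$, $C$ is free and $\chi(C)=0$ then $\Omega^-\otimes C$ is acyclic,
$H_i(\Lambda^-\otimes C)=0$ for $i\geq2$,
and the cokernel of $\Lambda^-\otimes\partial_3$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ generate the base $H$, and let $I$ be the augmentation
ideal of $\Q G$.
Let $\xi$ be the column with entries $1\otimes(x_i-1)\in\Lambda^+\otimes I$.
Since $x_it\in tH$, we have $\xi\equiv tW\xi$ modulo the submodule
generated by $1\otimes(t-1)$, for some matrix $W$ over $\Q H$.
As $1-tW$ is invertible over $\Lambda^+$,
the element $1\otimes(t-1)$ generates $\Lambda^+\otimes I$.
Its image in $\Lambda^+$ is a unit, and so
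$\Lambda^+\otimes I\to\Lambda^+$ is an isomorphism. This proves (1).

We have $H_i(\Omega^\pm\otimes C)=0$ for $i\leq1$, by Lemma \ref{division},
and for $i\geq n-1$, by duality and the same lemma for the opposite
division rings.
Hence $\Omega^\pm\otimes C$ is acyclic under the hypotheses of either (2) or (3).

Let $\Lambda$ be one of $\Lambda^\pm$ and let $\Omega$ be the corresponding
division ring.
Suppose that the identity of $\Lambda\otimes C$ is chain homotopic to a map
which vanishes in degrees $\geq3$.
Then $\Lambda\otimes C$ is exact in these degrees and the image of
$\Lambda\otimes\partial_3$ is a direct summand, so the cokernel $E$ is projective.
Now $E$ embeds in $\Omega\otimes E$, which embeds in $\Omega\otimes C_1$
since $\Omega\otimes C$ is acyclic.
Hence $H_2(\Lambda\otimes C)=0$ also.

By (1), the identity of $\Lambda^+\otimes C$ is homotopic to a map which vanishes
in degrees $\leq1$.
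If $n=4$ we may dualize and apply the previous paragraph with
$\Lambda=\Lambda^-$. This proves (3).
If $n\leq3$ we may apply it with $\Lambda=\Lambda^+$, by duality
and the fact that $H_0(\Lambda^-\otimes C)=0$.
Thus $\Lambda^+\otimes C$ is contractible, and so is its dual
$\Lambda^-\otimes C$.
\end{proof}

Part (2) is a version of the symmetry of the Bieri-Neumann-Strebel invariant
in dimension 3. (Compare \cite{Ki}.)
It fails when $n=4$, as the group $BS(1,2)$ of the Fox knot shows.

\begin{lemma}\label{descent}
Let $C$ be a duality complex over $G$ such that $\Lambda^\pm\otimes C$ are
both acyclic.
Then $C$ is chain homotopy equivalent over $\Q N$ to a finite complex of
finitely generated projective modules,
and there are isomorphisms of right $\Q N$-modules
\[
H^i(\Hom_{\Q N}(C,\Q N))\cong H^{i+1}(\Hom_{\Q G}(C,\Q G)).
\]
\end{lemma}

\begin{proof}
The complexes $\Hom_{\Q G}(C,\Lambda^\pm)$ are also acyclic.
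The first assertion is Ranicki's criterion \cite{Ra}, in the twisted form given
in Theorem 3.6 of \cite{Fi}. (See also \cite{HK}.)
The cokernel of the diagonal map $\Q G\to\Lambda^+\oplus\Lambda^-$ is
$\prod_jt^j\Q N$, which is coinduced from $\Q N$.
The second assertion follows from the long exact sequence and Shapiro's lemma.
\end{proof}

\begin{lemma}\label{lowdim}
A restrained, locally indicable $PD_n^+$-group over $\Q$ with $n\leq3$
is poly-$\Z$ of Hirsch length $n$.
\end{lemma}

\begin{proof}
If $n=0$ the group is finite, and so trivial.
Otherwise it is finitely generated and nontrivial,
and so has an epimorphism to $\Z$, which we may assume has a base.
The kernel is a $PD^+_{n-1}$-group over $\Q$,
by Lemmas \ref{novikov} and \ref{descent}, and we may argue by induction.
\end{proof}

\section{affine actions}

In \S\S3--7 we fix a closed orientable 4-manifold $M$ with $\chi(M)=0$
and restrained fundamental group $\pi$.
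Since $\chi(M)=0$ there is an epimorphism $h:\pi\to\Z$.
Let $\nu$ be the kernel of any such epimorphism.
After changing the sign of $h$, if necessary,
we may choose generators $x_1,\dots,x_d$ for a base, and a stable letter $t$.

Let $R$ be the intersection of all normal subgroups of $\pi$ with locally
indicable quotient.
Then $G=\pi/R$ is locally indicable and $R\leq\nu$.
Moreover $H_1(R;\Q)=0$, since an extension of $G$ by a torsion-free abelian
normal subgroup is again locally indicable.
Let $N=\nu/R$, and let $H$ be the image of the base in $G$.
We keep the notation of \S2, and put $\Lambda=\Lambda^-$ and $\Omega=\Omega^-$.

We may replace $M$ by a homotopy equivalent finite 4-complex with one vertex
and with 1-cells $x_1,\dots,x_d,t$.
Let $k$ be the number of 2-cells.
The rational chain complex $C$ of the covering space with fundamental group $R$
is a free duality complex of dimension 4 over $G$, with $\chi(C)=0$.
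The 1-skeleton of this covering space is a Cayley graph $\Gamma$ for $G$,
with edges from $g$ to $gx_i$ and to $gt$.
We call $h(g)$ the {\it height\/} of the vertex $g$,
and let $\Gamma_n$ be the full subgraph on the vertices of height at most $n$.
The elements of $\Lambda\otimes C_1$ are the possibly infinite 1-chains which
involve only finitely many edges outside each $\Gamma_n$.

\begin{lemma}\label{theta}
There are $\Q N$-homomorphisms $\theta_j:\Lambda\otimes C_1\to D^k$,
for $j\in\Z$, and an integer $c$ such that
\begin{enumerate}
\item $\theta_j$ vanishes on chains supported in $\Gamma_{j-c}$;
\item $\theta_j(z)\in(\Q N)^k$, for every finite cycle $z$;
\item $y=\partial_2(\sum_j\theta_j(y)t^j)$ in $\Omega\otimes C_1$,
for every cycle $y\in\Lambda\otimes C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the cokernel of $\Lambda\otimes\partial_3$.
By Lemma \ref{novikov}, the projection of $\Lambda\otimes C_2=\Lambda^k$
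onto $E$ has a section, and $\partial_2$ identifies $\Omega\otimes E$
with the space of cycles in $\Omega\otimes C_1$.
The section therefore extends to an $\Omega$-linear map
$\sigma:\Omega\otimes C_1\to\Omega^k$ such that $\partial_2\sigma(y)=y$
for every cycle $y$.
Define $\theta_j$ by $\sigma(y)=\sum_j\theta_j(y)t^j$.
Then (3) is clear, and (1) holds if $c$ exceeds the degree in $t$ of every
entry of the matrix of $\sigma$.
A finite cycle $z$ lies in the image of $E$, since $H_1(C)=0$,
and so $\sigma(z)\in\Lambda^k$. This gives (2).
\end{proof}

For $v\in G$ let $\Theta_j(v)\in(D/\Q N)^k$ be the class of $\theta_j(y)$,
where $y$ is any path in $\Gamma$ from 1 to $v$.
This is well defined, by (2), and $\Theta_j$ is constant on each component
of $\Gamma_{j-c}$, by (1).
If $g\in N$ then $\Theta_j(gv)=\Theta_j(g)+g\Theta_j(v)$.
Let $\A_j$ be the set $(D/\Q N)^k$ with the affine action of $N$ given by
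\[
g*\alpha=\Theta_j(g)+g\alpha.
\]
Then $\Theta_j:G\to\A_j$ is $N$-equivariant.
A finitely generated noncyclic subgroup of $N$ has at most one fixed point
in $\A_j$, by Lemma \ref{unique}.

The point $\beta_j=\Theta_j(t^{-n})$ is independent of $n$, for $n$ large.
It is then fixed by $t^{-n}Ht^n$, since the coset $t^{-n}H$ lies in one
component of $\Gamma_{-n}$.

\begin{lemma}\label{detect}
If $H$ fixes $\beta_j$ for all $j$ then $H=N$.
\end{lemma}

\begin{proof}
Let $g\in H$.
Let $y_n$ be the path which rises along $t$-edges from $t^{-n}$ to 1,
follows a fixed path at height 0 from 1 to $g$,
and descends along $t$-edges to $gt^{-n}$.
These paths converge to a cycle $y\in\Lambda\otimes C_1$.
For each $j$ we have $\theta_j(y)=\theta_j(y_n)$ for $n$ large,
and the class of this element in $(D/\Q N)^k$ is $g*\beta_j-\beta_j=0$.
Hence $y\in\partial_2(\Lambda^k)$, by Lemma \ref{theta}.

The component of $\Gamma_{-1}$ which contains $t^{-1}$ has vertex set
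$L=\bigcup_{n\geq0}t^{-1}Ht^{-n}$.
The coboundary of the characteristic function of $L$ is supported on edges
between the heights $-1$ and 0.
It may therefore be evaluated on $\Lambda\otimes C_1$,
and it vanishes on $\partial_2(\Lambda^k)$.
Since it vanishes on $y$ we must have $gt^{-1}\in L$, and so $g\in t^{-1}Ht$.
Thus $H=t^{-1}Ht$, and so $H=N$.
\end{proof}

\section{splitting the base}

Let $\psi:H\to\Z$ be an epimorphism with kernel $B$, and fix $j\in\Z$.
If $H$ were finitely presentable we could split it by cutting its Cayley graph
along the level sets of $\psi$, as in \cite{BS}.
The next lemma provides a substitute for the Cayley graph.

\begin{lemma}\label{graph}
There is a connected graph $Y$ on which $H$ acts with finitely many orbits of
edges, and there are an integer-valued function $f$ on its vertices,
an $H$-equivariant map $\Theta$ from its vertices to $\A_j$
and a $\Q H$-homomorphism $\theta:C_1(Y)\to D^k$, such that
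\begin{enumerate}
\item $f(gv)=\psi(g)+f(v)$, for all $g\in H$ and all vertices $v$;
\item if $e$ is an edge from $v$ to $v'$ then $\theta(e)$ represents
$\Theta(v')-\Theta(v)$;
\item $H_1(Y)$ is a finitely generated $\Q H$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell<0$ with $\ell\leq j-c$, and call the edges of $\Gamma_\ell$ {\it low}.
Let $Y_0\subset\Gamma$ be the Cayley graph of $H$,
and let $r_1,\dots,r_k\in C_1$ be the boundaries of the basis elements of $C_2$.
If $z$ is a cycle in $Y_0$ then
\[
z=\sum_i\sum_{a=1}^k\theta_i(z)_a\,t^ir_a,
\]
where $\theta_i(z)_a\in\Q N$, by Lemma \ref{theta}.
The terms with $i\geq c$ vanish.
There is an $i_0$, independent of $z$,
such that the terms with $i<i_0$ involve only low edges.
For each of the remaining $i$ we apply Lemma \ref{support} to the
finitely generated $\Q H$-module $\theta_i(C_1(Y_0))$.
We find finitely many translates $z_1,\dots,z_q$ of the cycles $r_a$ such that,
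modulo low edges, every cycle in $Y_0$ is a $\Q H$-linear combination of
$z_1,\dots,z_q$.

Let $Y_1$ be a connected $H$-invariant subgraph of $\Gamma$, with finite quotient,
which contains $Y_0$ and the supports of these cycles.
The module $H_1(Y_1)/H_1(Y_0)=H_1(Y_1,Y_0)$ is finitely generated,
as it is the kernel of an epimorphism between finitely generated free modules.
Therefore the image $Z$ of $H_1(Y_1)$ in $C_1(Y_1,Y_1\cap\Gamma_\ell)$ is
finitely generated.

Since $H$ acts freely on $Y_1$ we may choose $f$ on its vertices so that
(1) holds.
For each component $L$ of $Y_1\cap\Gamma_\ell$ let $I_L\subset\mathbb{R}$
be the convex hull of the values of $f$ on $L$,
considered as a graph with vertices at the integers.
We form $Y$ by replacing each $L$ with $I_L$.
An edge which is not low and has an endpoint $v\in L$ is now attached
at $f(v)\in I_L$.
An element $g\in H$ carries $I_L$ to $I_{gL}$ by adding $\psi(g)$,
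and $f$ is given on $I_L$ by the coordinate.
Each edge of $I_L$ lies between the values of $f$ at the ends of some edge of $L$,
and so there are finitely many orbits of edges.

Since each $L$ is connected and each $I_L$ is a tree, $H_1(Y)\cong Z$.
Let $\Theta$ have the constant value $\Theta_j(L)$ on $I_L$,
and let $\theta$ vanish on the edges of $I_L$.
Elsewhere let $\Theta=\Theta_j$ and $\theta=\theta_j$. Then (2) holds.
\end{proof}

\begin{lemma}\label{fixed}
Every finitely generated subgroup of $B$ has a fixed point in $\A_j$.
\end{lemma}

\begin{proof}
Choose $w>0$ such that $f$ varies by at most $w$ on each edge of $Y$ and on each
of a finite set of cycles generating $H_1(Y)$.
Let $S_n$ be the full subgraph of $Y$ on the vertices with $n\leq f\leq n+w$.
Each cell of $Y$ lies in $S_n$ for a nonempty finite interval of values of $n$,
and so there is an exact sequence
\[
0\to\bigoplus_nC_*(S_n\cap S_{n+1})\to\bigoplus_nC_*(S_n)\to C_*(Y)\to0.
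\]
Let $T$ be the graph with a vertex of {\it index\/} $n$ for each component of $S_n$,
and an edge for each component of each $S_n\cap S_{n+1}$.
Since $Y$ is connected and $\bigoplus H_1(S_n)$ maps onto $H_1(Y)$,
the long exact sequence shows that $T$ is a tree.
The group $H$ acts on $T$, and $g$ shifts the index by $\psi(g)$.
Thus every element which fixes a point of $T$ lies in $B$.
In particular, an element $s\in H$ with $\psi(s)=1$ is hyperbolic.

As $H$ is restrained, it fixes an end of $T$ or preserves a line \cite{CM}.
If it reversed an invariant line it would be generated by elements with
fixed points, which is impossible. Hence it fixes an end.
The kernel of the associated translation homomorphism $H\to\Z$
consists of elements with fixed points, and so is contained in $B$.
As $H/B\cong\Z$, it is equal to $B$.
Thus if $B_0=\langle b_1,\dots,b_e\rangle$ is a nontrivial subgroup of $B$
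it fixes a ray which tends to this end.
The ray eventually lies on the axis of $s$.
Therefore $B_0$ preserves a component of $S_n$, for infinitely many $n$.

The values of $\theta$ on cycles lie in $(\Q N)^k$, by Lemma \ref{graph},
and $C_1(S_0)$ is finitely generated over $\Q B$.
Hence there is a finite set $F\subset N$ such that $\theta(z)$ is supported
in $BF$ for every cycle $z$ in $S_0$, by Lemma \ref{support}.
Since $S_n=s^nS_0$, the images of cycles in $S_n$ are supported in $Bs^nF$.
The sets $Bs^nF$ and $Bs^{n'}F$ are disjoint if $|n-n'|$ is large.
We choose such $n$ and $n'$ for which there are $B_0$-invariant components of
$S_n$ and of $S_{n'}$, and we choose vertices $v$ and $v'$ in these components.

Let $y_i$ be a path in $S_n$ from $v$ to $b_iv$,
let $y_i'$ be a path in $S_{n'}$ from $v'$ to $b_iv'$,
and let $\gamma$ be a path in $Y$ from $v$ to $v'$.
Then $u_i=y_i+b_i\gamma-y_i'-\gamma$ is a cycle.
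Let $\omega_i\in(\Q N)^k$ be the part of $\theta(u_i)$ which is supported in
$Bs^nF$.
Suppose that $\sum\rho_i(b_i-1)=0$, with $\rho_i\in\Q B_0$. Then
\[
\sum\rho_iu_i=\sum\rho_iy_i-\sum\rho_iy_i',
\]
and the two sums on the right are cycles in $S_n$ and $S_{n'}$, respectively.
On applying $\theta$, and then restricting supports to the $B$-invariant set
$Bs^nF$, we get $\sum\rho_i\omega_i=\sum\rho_i\theta(y_i)$.

It follows that $b_i\mapsto\theta(y_i)-\omega_i$ extends to a derivation
from $B_0$ to $D^k$.
By Lemma \ref{division} there is an $\alpha\in D^k$ such that
$\theta(y_i)-\omega_i=(b_i-1)\alpha$ for all $i$.
Let $\bar\alpha$ be its class in $(D/\Q N)^k$.
Then $b_i*\Theta(v)-\Theta(v)=(b_i-1)\bar\alpha$,
and so $B_0$ fixes $\Theta(v)-\bar\alpha$.
\end{proof}

\section{locally indicable quotients are solvable}

\begin{theorem}\label{indicable}
The group $N$ is trivial, isomorphic to $\Z[\frac1m]$ for some $m\not=0$,
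or poly-$\Z$ of Hirsch length $3$.
Correspondingly, $G=\pi/R$ is $\Z$, $BS(1,m)$ or poly-$\Z$ of Hirsch length $4$.
In particular, $\dim H_1(\nu;\Q)\leq3$.
\end{theorem}

\begin{proof}
If $H$ is cyclic we have one of the first two cases.
Suppose that it is not. We shall show that $H$ fixes each $\beta_j$.
Since $H$ is locally indicable there is an epimorphism $\psi:H\to\Z$,
with kernel $B\not=1$.
Recall that $\beta_j$ is the unique fixed point of the noncyclic subgroup
$H_n=t^{-n}Ht^n\leq H$, for $n$ large.

If $B$ is not locally cyclic it is the directed union of its finitely generated
noncyclic subgroups.
Each has exactly one fixed point in $\A_j$, by Lemmas \ref{unique} and \ref{fixed},
and so the same is true of $B$.
This point is fixed by $H$, since $B$ is normal, and so must be $\beta_j$.

If $B$ is locally cyclic we may identify it with a subgroup of $\Q$,
on which a generator of $H/B$ acts as multiplication by some $\lambda$.
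It is a finitely generated module over $\Z[\lambda^{\pm1}]$.
Since $H_n$ is finitely generated and not cyclic,
$\psi(H_n)=q\Z$ for some $q>0$, and $H_n\cap B\not=1$.
Thus $H_n\cap B$ is a nonzero module over
$\Z[\lambda^{\pm q}]=\Z[\lambda^{\pm1}]$, and so has finite index in $B$.
Hence $H_n$ contains a normal subgroup of finite index in $H$.
This subgroup is not cyclic, and has $\beta_j$ as its unique fixed point.
Therefore $H$ again fixes $\beta_j$.

We now have $H=N$, by Lemma \ref{detect}, and so $h$ and $-h$ each have a base.
Both complexes $\Lambda^\pm\otimes C$ are acyclic,
by parts (1) and (3) of Lemma \ref{novikov}.
Duality and Lemma \ref{descent} give
\[
H_{3-i}(C)\cong H^i(\Hom_{\Q N}(C,\Q N)),
\]
for all $i$. If $i\leq1$ the right hand side is $H^i(N;\Q N)$,
which is 0, by Lemma \ref{unique}.
Thus $C$ is a resolution of $\Q$,
and Lemma \ref{descent} shows that $N$ is a $PD_3^+$-group over $\Q$.
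It is poly-$\Z$ of Hirsch length 3, by Lemma \ref{lowdim}.

The final assertion holds since $H_1(\nu;\Q)\cong H_1(N;\Q)$.
\end{proof}

\section{subgroups of the pro-$p$ completion}

Let $p$ be a prime, let $\Z_p$ be the ring of $p$-adic integers,
and let $\widehat\nu$ be the pro-$p$ completion of $\nu$.
Subgroups of $\widehat\nu$ shall be closed, homomorphisms on them continuous,
and generation understood topologically.
Since $\nu$ is an increasing union of $d$-generator groups,
$H_1(\nu;\F_p)$ is finite, and so $\widehat\nu$ is finitely generated.
If $S\leq\widehat\nu$ is finitely generated let $b(S)$ be the rank of the
$\Z_p$-module $S^{ab}$.

Let $V$ be an open subgroup of $\widehat\nu$.
It is the pro-$p$ completion of its preimage $\nu_V$ in $\nu$.
Let $M_V$ be the covering space of $M$ with fundamental group $\nu_V$.
As $\widehat\nu$ has only finitely many open subgroups of each index,
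$\nu_V$ is normalized by a positive power of $t$.
Thus $M_V$ is an infinite cyclic cover of a finite cover $M'$ of $M$.
Theorem \ref{indicable} applies to $M'$, and so
\[
b(V)\leq\dim H_1(\nu_V;\Q)\leq3.
\]

The homology of $M'$ with coefficients in the field $\F_p(t)$ associated to
this cyclic cover vanishes in degrees $\leq1$, since $H_1(\nu_V;\F_p)$ is finite.
It vanishes in all degrees, by duality and since $\chi(M')=0$.
Hence $H_*(M_V;\F_p)$ is finite, and Milnor duality \cite{Mi} applies.
Lift a map $M\to S^1$ representing $h$ to a proper map $M_V\to\mathbb{R}$,
and let $\mu_V\in H_3(M_V;\Z)$ be Poincar\'e dual to the pullback of the
generator of $H^1_c(\mathbb{R};\Z)$.
Then cap product with $\mu_V$ gives isomorphisms
\[
H^i(M_V;\Z/p^n)\cong H_{3-i}(M_V;\Z/p^n),
\]
for $n=1$, and hence for all $n$, by the five lemma.
If $V'\leq V$ then $\mu_{V'}$ projects to $[V:V']\mu_V$.

For any subgroup $S\leq\widehat\nu$ we put
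\[
\HH_i(S;\Z/p^n)=\varprojlim_{V\geq S}H_i(M_V;\Z/p^n),\qquad
\HH_i(S)=\varprojlim_n\HH_i(S;\Z/p^n),
\]
where $V$ runs over the open subgroups containing $S$.
These are limits of finite groups, and so exact sequences pass to the limit.
We have $\HH_1(S)=S^{ab}$, and there is an exact sequence
\begin{equation}\label{bockstein}
0\to\HH_2(S)/p\HH_2(S)\to\HH_2(S;\F_p)\to S^{ab}[p]\to0,
\end{equation}
where $S^{ab}[p]$ is the kernel of multiplication by $p$.
Moreover $\HH_2(S;\F_p)$ maps onto the pro-$p$ homology $H_2(S;\F_p)$,
since $H^2(V;\F_p)$ embeds in $H^2(\nu_V;\F_p)$, and hence in $H^2(M_V;\F_p)$.
If $V$ is open then $\HH_2(V)\cong\Hom(V,\Z_p)$ is free of rank at most 3.
Therefore $\HH_2(S)$ is generated by 3 elements, for every $S$.

Suppose now that $S$ is finitely generated and of infinite index.
Then $\HH_i(S;\F_p)=0$ for $i\geq3$, since $H_3(M_V;\F_p)$ is generated by $\mu_V$.
It follows from (\ref{bockstein}) that
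\begin{equation}\label{euler}
\begin{split}
\chi(S)&:=\sum_i(-1)^i\dim\HH_i(S;\F_p)\\
&\phantom{:}=1-b(S)+\dim\HH_2(S)/p\HH_2(S)\leq4.
\end{split}
\end{equation}
If $S_1$ is a subgroup of index $p$ in $S$ then $\chi(S_1)=p\chi(S)$.
To see this, extend the projection of $S$ onto $S/S_1$ to an open subgroup.
For each smaller open subgroup $V\geq S$ let $V_1$ be the kernel of the
restriction to $V$.
The subgroups $V_1$ are cofinal among the open subgroups containing $S_1$,
and $H_*(M_{V_1};\F_p)=H_*(M_V;\F_p[S/S_1])$.
The module $\F_p[S/S_1]$ has a filtration with $p$ quotients isomorphic to $\F_p$,
and we may pass to the limit in the corresponding long exact sequences.

\begin{lemma}\label{rankone}
Suppose that no open subgroup of $\widehat\nu$ can be generated by $6$ elements.
If $S\not=1$ is generated by at most $3$ elements of the image of $\nu$
then $b(S)=1$.
\end{lemma}

\begin{proof}
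We show first that $\HH_2(S)=0$. This step applies also to the trivial subgroup.
Among the open subgroups containing $S$ choose one, $V_0$,
for which $b(V_0)$ is maximal.
If $V$ is open and $S\leq V\leq V_0$ then $b(V)=b(V_0)$.
Choose 3 elements of $V$ which generate $V^{ab}$ modulo torsion.
By hypothesis, they lie together with $S$ in a subgroup $V'$ of index $p$ in $V$.
Since $b(V')=b(V)$, the inclusion induces an isomorphism on abelianizations
modulo torsion.
Hence every element of $\HH_2(V')$ has the form $\alpha|_{V'}\cap\mu_{V'}$,
with $\alpha\in\Hom(V,\Z_p)$, and its image in $\HH_2(V)$ is $p(\alpha\cap\mu_V)$.
On repeating this argument we see that the image of $\HH_2(S)$ in $\HH_2(V)$
lies in $\bigcap_np^n\HH_2(V)=0$. Thus $\HH_2(S)=0$.

The subgroup $S$ has infinite index.
If $b(S)=0$ then $\chi(S)=1$, and so its open subgroups have index at most 4,
by (\ref{euler}). Hence $S$ is finite.
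But then $|S|=\chi(\{1\})=1$, contrary to assumption.

If $b(S)\geq2$ then two of the generators, $x$ and $y$ say,
generate a subgroup $S_0$ with $S_0^{ab}\cong\Z_p^2$.
Since $\HH_2(S_0)=0$ we have $\HH_2(S_0;\F_p)=0$, by (\ref{bockstein}),
and so $H_2(S_0;\F_p)=0$.
Thus $S_0$ is the free pro-$p$ group on $x$ and $y$ \cite{Se},
and so $x$ and $y$ generate an abstract free group of rank 2.
This is impossible, since the image of $\nu$ is restrained.
\end{proof}

\section{a bound for homology mod $p$}

The homomorphisms given by Lemma \ref{rankone} are defined only on small subgroups,
but as they are essentially unique they can be fitted together.
The subgroups $W_a$ below behave like the convex subgroups of a Conrad order.

\begin{lemma}\label{order}
If no open subgroup of $\widehat\nu$ can be generated by $6$ elements then
the image $\bar\nu$ of $\nu$ in $\widehat\nu$ is locally indicable.
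\end{lemma}

\begin{proof}
Let $X\subset\bar\nu$ have at most 3 elements, not all trivial.
By Lemma \ref{rankone} there is a nonzero homomorphism $\psi_X$ from the closed
subgroup generated by $X$ to $\Q_p$, and it is unique up to a scalar.
For $a\not=1$ in $\bar\nu$ let
\[
W_a=\{g\in\bar\nu\mid\psi_{a,g}(a)\not=0\},
\]
and for $g\in W_a$ let $\lambda_a(g)=\psi_{a,g}(g)/\psi_{a,g}(a)$.
Then $a\in W_a$ and $\lambda_a(a)=1$.
Uniqueness has the following consequence.
If $g\in W_a$ and $a,g\in X$ then $\psi_X(a)=0$ implies $\psi_X(g)=0$.

Let $g,g'\in W_a$ and let $\psi=\psi_{a,g,g'}$.
Then $\psi(a)\not=0$, for otherwise $\psi$ would be 0.
Hence the abstract group generated by $g$ and $g'$ lies in $W_a$,
and $\lambda_a$ agrees on it with $\psi/\psi(a)$.
Thus $W_a$ is an abstract group and $\lambda_a:W_a\to\Q_p$ is a homomorphism.

If $a,a'\not=1$ then $a\in W_{a'}$ or $a'\in W_a$.
If $a\in W_{a'}$ and $g\in W_a$ then $\psi_{a,a',g}(a')\not=0$,
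for otherwise this homomorphism would vanish on $a$ and hence on $g$.
Thus $W_a\leq W_{a'}$, and so these groups are totally ordered by inclusion.
It follows that a group generated by nontrivial elements $g_1,\dots,g_n$ of
$\bar\nu$ lies in $W_{g_i}$ for some $i$.
Its image under $\lambda_{g_i}$ is a nonzero, finitely generated,
torsion-free abelian group, and so it maps onto $\Z$.
\end{proof}

\begin{theorem}\label{bound}
For every prime $p$ we have $\dim H_1(\pi;\F_p)\leq14$.
\end{theorem}

\begin{proof}
Suppose that no open subgroup of $\widehat\nu$ can be generated by 6 elements.
The kernel of $\nu\to\bar\nu$ is normal in $\pi$,
and the quotient of $\pi$ by this kernel is locally indicable, by Lemma \ref{order}.
Hence $\bar\nu$ is a quotient of $N$.
Every finite quotient of $N$ is generated by 3 elements, by Theorem \ref{indicable},
and therefore so is $\widehat\nu$. This is a contradiction.

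Thus we may obtain a finite $p$-group from $\widehat\nu$ by adjoining 6 relations.
Let $n=\dim H_1(\nu;\F_p)$.
Then $\dim H^2(\widehat\nu;\F_p)\leq n$, by Milnor duality,
and so $\widehat\nu$ has a pro-$p$ presentation with $n$ generators
and $n$ relations.
A minimal pro-$p$ presentation of the finite quotient has $e\geq n-6$ generators
and at most $e+6$ relations.
The Golod-Shafarevich inequality \cite{Se} gives $e+6>e^2/4$, and so $e\leq7$.
Hence $\dim H_1(\pi;\F_p)\leq n+1\leq14$.
\end{proof}

\section{the tits alternative}

\begin{theorem}\label{main}
Let $M$ be a closed $4$-manifold with $\chi(M)=0$ and restrained fundamental
group $\pi$, and let $P$ be the intersection of the subgroups of finite index
in $\pi$.
Then $P$ is perfect, and $\pi/P$ has a subgroup of finite index which is $\Z$,
$BS(1,m)$ for some $m\not=0$, or poly-$\Z$ of Hirsch length $4$.
\end{theorem}

\begin{proof}
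Passing to a finite cover changes neither the hypotheses nor $P$,
and so we may assume that $M$ is orientable.
Every $p$-subgroup of a finite quotient of $\pi$ is a quotient of a subgroup
of finite index, and so is generated by 14 elements, by Theorem \ref{bound}.
A finite group whose Sylow subgroups are each generated by 14 elements is generated
by 15 elements \cite{Gu,Lc}.
Thus all subgroups of finite quotients of $\pi$ are generated by 15 elements.

A finitely generated, residually finite group with such a uniform bound is
virtually solvable of finite rank, by the theorem of Mann and Segal \cite{MS},
and is linear over $\Q$. (See Chapter 5 of \cite{LS}.)
By the Lie-Kolchin theorem, $\pi/P$ has a subgroup of finite index which is an
extension of a free abelian group by a torsion-free nilpotent normal subgroup.
After passing to another finite cover we may therefore assume that $\pi/P$
is locally indicable, so that $R\leq P$.
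The groups listed in Theorem \ref{indicable} are residually finite, and so $P=R$.
This gives the description of $\pi/P$.

In each case the image of a base in $\pi/P$ is poly-$\Z$.
Hence $\pi/P'$ is an ascending HNN extension of a finitely generated
abelian-by-polycyclic group.
All such extensions are residually finite,
by the theorem of Rhemtulla and Shirvani \cite{RS}. Therefore $P=P'$.
\end{proof}

\begin{cor}
Let $M$ be a closed $4$-manifold with $\chi(M)=0$, and suppose that
$\pi=\pi_1(M)$ is residually finite or virtually locally indicable.
Then either
\begin{enumerate}
\item $\pi$ has a noncyclic free subgroup; or
\item $\pi$ is virtually $\Z$ or virtually $BS(1,m)$, for some $m\not=0$; or
\item $\pi$ is virtually poly-$\Z$ of Hirsch length $4$,
and $M$ is aspherical and is determined up to homeomorphism by $\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\pi$ is restrained.
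If it is virtually locally indicable then it is residually finite,
by Theorem \ref{indicable}. Thus $P=1$ in either case.
The assertions about $M$ in (3) follow from those about $\pi$,
by Theorem 8.1 of \cite{Hi}.
\end{proof}

\section{2-knots with restrained group}

Let $K$ be a locally flat 2-knot with group $\pi=\pi K$.
Surgery on $K$ gives a closed orientable 4-manifold $M(K)$ with
$\chi(M(K))=0$ and fundamental group $\pi$. In this case $\nu=\pi'$.

\begin{theorem}\label{knots}
Let $K$ be a $2$-knot whose group $\pi$ is residually finite or virtually
locally indicable, and has no noncyclic free subgroup.
Then either $\pi'$ is finite, or $K$ is the Fox knot (up to changes of orientation),
or $K$ is fibred and its closed fibre is a flat $3$-manifold or a $Nil$-manifold.
In the last two cases $\pi$ is torsion-free and solvable.
\end{theorem}

\begin{proof}
The group $\pi$ is as in (2) or (3) of the corollary to Theorem \ref{main}.
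In particular, it is elementary amenable,
and finitely generated subgroups of $\pi'$ are virtually poly-$\Z$.
Thus a base for the abelianization is either finite, in which case $\pi'$ is finite,
or is $FP_3$ and virtually indicable.
In the latter case $\pi'$ is infinite, and so $\pi$ is torsion-free,
by Theorem 15.13 of \cite{Hi}.
The nontrivial knots with torsion-free elementary amenable group are the Fox knot
and the fibred knots in the statement, by Theorem 2 of \cite{Hi10}.
\end{proof}

The knots in the last two cases are classified in \cite{Hi10}.
The theorem applies to all linear 2-knot groups,
and to all residually finite 2-knot groups over which surgery is known to work.

Theorems \ref{indicable} and \ref{bound} also give tests for free subgroups
which need no residual hypothesis. The following one is the simplest.

\begin{cor}
If $K$ is any $2$-knot with restrained group then its Alexander polynomial
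has degree at most $3$.
Either the extreme coefficients of this polynomial are both $\pm1$
or it is $t-2$ or $2t-1$, up to units.
\end{cor}

\begin{proof}
The Alexander polynomial is the primitive integral multiple of the characteristic
polynomial of $t$ on $H_1(\pi';\Q)\cong H_1(N;\Q)$.
If $N$ is poly-$\Z$ then $t$ acts as an automorphism of a lattice in this space.
Otherwise $\pi/R\cong BS(1,m)$, by Theorem \ref{indicable},
and $m=2$, since $\pi/\pi'\cong\Z$.
\end{proof}

What remains of Hillman's question is whether the perfect subgroup $P$ of
Theorem \ref{main} can be nontrivial.
Our arguments use little about $M$ beyond Poincar\'e duality.
A proof of the same kind that $P=1$ would apply to products of $PD_3$-complexes
with a circle, and so would establish the Tits alternative for all finitely
presentable $PD_3$-groups, including any which have no nontrivial finite quotient.
As far as we know this is open.
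Such a group would give $\pi/P\cong\Z$, and so the other cases may be easier.
Is $P=1$ whenever $\pi/P$ has one end?
In particular, is every restrained 2-knot group with nonconstant
Alexander polynomial solvable?

\end{document}
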